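# Property $N_p$ on rational surfaces that are not anticanonical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallego and Purnaprajna proved that an ample and base-point-free line bundle $L$ on a rational surface $X$ satisfies property $N_p$ if $-K_X\cdot L\ge p+3$, and that the converse holds on anticanonical surfaces. We give a criterion that goes beyond this bound and applies even when $-K_X\cdot L$ is negative. It characterizes property $N_p$ on large families of non-anticanonical surfaces. On the blow-up of the plane at any number of general points, let $L=d\ell-\sum m_iE_i$ with $m_1\ge m_2\ge\cdots$, $d\ge100$ and $\sum m_i^2\le d^2/9$. Then $L$ satisfies property $N_p$ if and only if $3d-m_1-\cdots-m_9\ge p+3$.

## 0. Introduction

This article is concerned with finding the exact step at which the resolution of an embedded rational surface stops being linear, when the anticanonical system of the surface is empty. We work over $\mathbf C$.

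**Definition 0.1.** A very ample line bundle $L$ on $X$ has *property $N_0$* if $|L|$ embeds $X$ as a projectively normal variety. It has *property $N_p$*, $p\ge1$, if moreover the $i$-th module in the minimal free resolution of the homogeneous coordinate ring is generated in degree $i+1$ for $1\le i\le p$.

Our starting point is [GP, Theorem 1.3]: *an ample and base-point-free line bundle $L$ on a rational surface $X$ satisfies property $N_p$ if $-K_X\cdot L\ge p+3$.* It is shown there that the condition is also necessary when $-K_X$ is effective. In that case Lee, Li and Park [LLP] have computed the first nonlinear Betti number. For blow-ups of the plane, Hà [H] obtained the same sufficient condition under some further hypotheses.

On other surfaces the bound can be improved by using finer results on a hyperplane section $C$. One step is gained in [GP, Observation 1.4], and Agostini's work [A] on the secant conjecture of Green and Lazarsfeld [GL] treats the next step. However, the whole secant conjecture only concerns the range
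$$p+3\le -K_X\cdot L+\operatorname{Cliff}(C).\tag{0.2}$$

Section 1 gives a criterion that is not confined to (0.2). We write $L=G+\Gamma$, where $G$ comes from a surface to which [GP] applies and $\Gamma$ is a smooth curve. In the number $-K_X\cdot L=-K_X\cdot G-K_X\cdot\Gamma$, we replace the second summand by the least degree of a divisor $Z$ on $\Gamma$ with $H^1(\mathcal O_\Gamma(\Gamma)(-Z))\ne0$ (Theorem 1.5). This degree is never smaller than $-K_X\cdot \Gamma$, and it can be much larger. Theorem 1.8 is a numerical form of the criterion, with a converse. The main outside ingredient, besides [GP], is a vanishing theorem of Niu and Park [NP].

Section 2 deals with blow-ups of the plane. For general points, Theorem 2.1 says that, in the range stated in the abstract,
$$L\text{ satisfies } N_p\iff 3d-m_1-\cdots-m_9\ge p+3 .$$
The bound of [GP] subtracts all the multiplicities, but only the nine largest matter. For instance, let $d\ge100$ and project the $d$-th Veronese surface from $s$ general points on it. For every $s$ with $9\le s\le d^2/9$, the image satisfies $N_{3d-12}$ and fails $N_{3d-11}$. The criterion of [GP] gives no information once $s>3d-3$. Since $\operatorname{Cliff}(C)<d$, the range (0.2) is empty once $s>4d$. Theorem 2.2 allows points in special position.

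In Section 3 we prove the analogous characterization for general blow-ups of any anticanonical surface. Again the number of points may grow quadratically with the polarization.

We do not characterize property $N_p$ for every polarized rational surface. Our bounds are exact when the obstruction is a curve of genus one that becomes anticanonical on a blow-down. Example 2.3 shows that curves of higher genus can give an earlier obstruction.

## 1. A criterion for rational surfaces

Throughout, $X$ is a smooth projective rational surface and $K=K_X$. A *curve* on $X$ is a nonzero effective divisor, and a class is *effective* if it has a nonzero section. We write line bundles additively. For a globally generated line bundle $L$, let $M_L$ be the kernel of $H^0(L)\otimes\mathcal O\to L$. There are exact sequences
$$0\to\textstyle\bigwedge^{q+1}M_L\to\bigwedge^{q+1}H^0(L)\otimes\mathcal O\to\bigwedge^qM_L\otimes L\to0.\tag{$*$}$$

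**Observation 1.1.** *Let $L$ be very ample on $X$ with $H^1(L)=0$. Then $L$ satisfies property $N_p$ if and only if $H^1(\bigwedge^qM_L\otimes L)=0$ for $1\le q\le p+1$.*

*Proof.* The sheaf $\mathcal O_X$ is $2$-regular with respect to $L$, so $H^1(jL)=H^2(jL)=0$ for $j\ge0$. By [EL, Section 1], property $N_p$ is equivalent to the vanishing of $H^1(\bigwedge^qM_L\otimes jL)$ for $1\le q\le p+1$ and $j\ge1$. Let $j\ge2$. By $(*)$ this group injects into $H^2(\bigwedge^{q+1}M_L\otimes(j-1)L)$, which is a quotient of $\bigwedge^{q+2}H^0(L)\otimes H^2((j-2)L)=0$. $\square$

For a line bundle $B$ on a smooth irreducible projective curve $C$, put
$$\sigma(B)=\min\{\deg Z : Z\ge0,\ H^1(B-Z)\ne0\}.$$
If $1\le b<\sigma(B)$, then $B$ is nonspecial and $(b-1)$-very ample.

Niu and Park prove in [NP, Theorem 1.3] that $K_{b-1,1}(C,B;L)=0$ whenever $B$ is $(b-1)$-very ample and $h^1(L-B)\le h^0(B)-1-b$. When $B$ is nonspecial and $L$ is globally generated, this Koszul group equals $H^1(\bigwedge^bM_L\otimes B)$ by $(*)$. We will use their result in the following form, the case $b=0$ being trivial.

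**Theorem 1.2 (Niu–Park).** *Let $B$ and $L$ be line bundles on $C$, with $L$ globally generated. If $0\le b<\sigma(B)$ and $h^1(L-B)\le h^0(B)-1-b$, then $H^1(\bigwedge^bM_L\otimes B)=0$.*

We also need to know how $\sigma$ grows when general points are added.

**Lemma 1.3.** *If $\sigma(B)\ge1$ and $\Delta$ is a general effective divisor of given degree, then*
$$\sigma(B+\Delta)\ge\sigma(B)+\lfloor \deg\Delta/2\rfloor .$$

*Proof.* Adding a point does not decrease $\sigma$, and a lower bound for $\sigma(B+\Delta)$ is an open condition on $\Delta$. So it suffices to find points $x,y$ with $\sigma(B+x+y)>c$, where $c=\sigma(B)$. Suppose there are none.

Consider the projective set of pairs $(Z,Z')$ of effective divisors with $\deg Z=c$ and $Z'\sim K_C-B+Z$. By the minimality of $c$, the divisors $Z$ and $Z'$ never share a point. By our assumption, for all $x,y$ there is such a pair with $Z'\ge x+y$.

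Fix $x$. The set of pairs with $Z'\ge x$ then has an irreducible component $T$ on which $Z'$ is not constant. A nonconstant complete irreducible family of divisors passes through every point of $C$. Hence $Z$ is constant on $T$, since otherwise it would pass through $x$. But then some $Z'$ passes through a point of $Z$, a contradiction. $\square$

**(1.4)** Consider the following data:

- a birational morphism $\pi:X\to Y$ of smooth rational surfaces;
- the pull-back $G$ of an ample and base-point-free line bundle on $Y$, with $e:=-K\cdot G\ge3$;
- a smooth irreducible curve $\Gamma\subset X$ such that $L=G+\Gamma$ is very ample;
- an integer $\nu\ge1$.

We write $G_\Gamma,L_\Gamma$ for the restrictions to $\Gamma$, and put $\mathcal N=\mathcal O_\Gamma(\Gamma)$. We assume:

(a) $h^0(G)\ge2e-1$ and $H^0(G-\Gamma)=H^0(K+G-\Gamma)=0$;

(b) $(G-K)\cdot\Gamma\ge h^0(G_\Gamma)+e+\nu-1$.

**Theorem 1.5.** *In the situation (1.4), suppose $\sigma(\mathcal N)\ge\nu$. Then $H^1(L)=0$, and $L$ satisfies property $N_p$ whenever $p+3\le e+\nu$.*

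By adjunction, $\sigma(\mathcal N)\ge-K\cdot\Gamma$. The value $\nu=-K\cdot \Gamma$ gives the bound of [GP].

*Proof.* By [GP, Lemma 1.2 and Theorem 1.3] and Observation 1.1, all applied on $Y$, we have
$$H^1(\textstyle\bigwedge^aM_G\otimes G)=0\quad\text{for }0\le a\le e-2.\tag{1.5.1}$$
Riemann–Roch and Kodaira vanishing on $Y$ give $h^0(G)=h^0(K+G)+e$.

Let $\gamma$ be the genus of $\Gamma$. Since $L_\Gamma=K_\Gamma+(G-K)|_\Gamma$, condition (b) shows that $L_\Gamma$ is nonspecial. Therefore $H^1(L)=0$, and $H^0(L)$ maps onto $U=H^0(L_\Gamma)$, which has dimension
$$u=\gamma-1+(G-K)\cdot\Gamma .$$

Following [L1], let $\mathcal E$ be the kernel of $U\otimes\mathcal O_X\to L_\Gamma$. It is locally free of rank $u$, with determinant $\mathcal O_X(-\Gamma)$. The snake lemma applied to $0\to G\to L\to L_\Gamma\to0$ gives
$$0\to M_G\to M_L\to\mathcal E\to0.$$
Hence $\bigwedge^qM_L\otimes L$ has a filtration with quotients $\mathcal G_a\otimes\mathcal F_b$, $a+b=q$, where
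$$\mathcal G_a=\textstyle\bigwedge^aM_G\otimes G,\qquad \mathcal F_b=\bigwedge^b\mathcal E\otimes\mathcal O_X(\Gamma).$$
By Observation 1.1 it is enough to prove
$$H^1(\mathcal G_a\otimes\mathcal F_b)=0\quad\text{whenever } a+b\le e+\nu-2 .$$

We make two preliminary remarks. First, in a suitable local frame, $\mathcal E\subset U\otimes\mathcal O_X$ is $\mathcal O^{u-1}\oplus\mathcal O(-\Gamma)$, and the first summand restricts to $M_{L_\Gamma}$ on $\Gamma$. Thus $\bigwedge^b\mathcal E$ is the preimage of $\bigwedge^bM_{L_\Gamma}$ in $\bigwedge^bU\otimes\mathcal O_X$. This gives an exact sequence
$$0\to\textstyle\bigwedge^bU\otimes\mathcal O_X\to\mathcal F_b\to\bigwedge^bM_{L_\Gamma}\otimes\mathcal N\to0.\tag{1.5.2}$$

Second, let $\Delta\ge0$ be a divisor on $\Gamma$ and put $B=\mathcal N+\Delta$, which is nonspecial. By Riemann–Roch and (b),
$$h^0(B)-1-b-h^1(L_\Gamma-B)=(G-K)\cdot\Gamma-1-b-h^0(G_\Gamma-\Delta)\ge0$$
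for $b\le e+\nu-2$. For these $b$, Theorem 1.2 therefore gives
$$H^1\bigl(\textstyle\bigwedge^bM_{L_\Gamma}\otimes\mathcal N(\Delta)\bigr)=0\quad\text{if } b<\sigma(\mathcal N+\Delta).\tag{1.5.3}$$

We now distinguish two cases.

*Case 1: $b<\nu$.* By (1.5.2), and (1.5.3) with $\Delta=0$, we have $H^1(\mathcal F_b)=0$. Tensor the sequence $(*)$ for $G$ with $\mathcal F_b$. This shows that $H^1(\mathcal G_a\otimes\mathcal F_b)$ injects into $H^2(\bigwedge^{a+1}M_G\otimes\mathcal F_b)$. Since $\mathcal F_b^\vee=\bigwedge^{u-b}\mathcal E$, the latter group is dual to
$$H^0\bigl(\textstyle\bigwedge^{a+1}M_G^\vee\otimes K\otimes\bigwedge^{u-b}\mathcal E\bigr).$$
The bundle $\bigwedge^{a+1}M_G^\vee$ is an exterior power of $M_G$ twisted by $G$, so it embeds in a direct sum of copies of $G$. It remains to see that
$$H^0\bigl(\textstyle\bigwedge^i\mathcal E\otimes(K+G)\bigr)=0,\qquad i=u-b .$$

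We argue as in Green's vanishing theorem [G, Theorem 3.a.1]. By (a) and (b),
$$i\ge h^0(G_\Gamma)\ge h^0(G)>h^0(K+G).$$
A section of $\bigwedge^i\mathcal E\otimes(K+G)$ is a tensor $\phi\in\bigwedge^iU\otimes H^0(K+G)$ whose value at each $x\in\Gamma$ is killed by contraction with the evaluation functional $\mathrm{ev}_x\in U^\vee$. Contract $\phi$ with the functionals of $i$ general points of $\Gamma$. The result is a section of $K+G$ vanishing at these $i$ points. It is zero, because $H^0(K+G)$ restricts injectively to $\Gamma$ by (a) and has dimension less than $i$. The functionals of general points span $U^\vee$, so $\phi=0$.

*Case 2: $b\ge\nu$.* Now $a\le e-2$, so $H^1(\mathcal G_a)=0$ by (1.5.1). By (1.5.2) it suffices to show that
$$H^1\bigl(\Gamma,\ \mathcal G_a|_\Gamma\otimes\textstyle\bigwedge^bM_{L_\Gamma}\otimes\mathcal N\bigr)=0.\tag{1.5.4}$$

Put $r=h^0(G)-1$, so that $\mathcal G_a=\bigwedge^{r-a}M_G^\vee$. Choose general points $x_0,\dots,x_r\in\Gamma$. By (a), their evaluation functionals form a basis of $H^0(G)^\vee$. So they give sections that generate $M_G^\vee|_\Gamma$, and the section given by $x_j$ vanishes at $x_j$. Taking exterior products, we obtain a surjection
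$$\bigoplus_\Delta\mathcal O_\Gamma(\Delta)\to\mathcal G_a|_\Gamma ,$$
where $\Delta$ runs over the sums of $r-a$ distinct points $x_j$.

By (a), $r-a\ge2(e-1-a)$. Lemma 1.3 then gives
$$\sigma(\mathcal N+\Delta)\ge\nu+e-1-a>b .$$
Since $H^1$ is right exact on a curve, (1.5.4) follows from (1.5.3). $\square$

To make the criterion numerical we must bound $\sigma(\mathcal N)$ from below. Given a divisor class $\Gamma$ and a curve $F$, put
$$v(F)=\Gamma\cdot F-K\cdot F-F^2=\Gamma\cdot F-2p_a(F)+2 .$$
The next lemma is a variant of the theorems of Reider [R] and Beltrametti–Sommese [BS], and is proved by their method.

**Lemma 1.6.** *Let $\Gamma$ be a line bundle on $X$, and let $H$ be a nef divisor with $(\Gamma-K)\cdot H>0$. Let $Z$ be a finite subscheme, possibly empty, such that $4\deg Z<(\Gamma-K)^2$ and $H^1(\Gamma\otimes I_Z)\ne0$. Then there is a curve $F$ with*
$$2F\cdot H\le(\Gamma-K)\cdot H,\qquad v(F)\le\deg Z.$$
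*If in addition $(K+\Gamma)\cdot H>0$ and $Z$ lies on an integral curve of $|\Gamma|$, then $p_a(F)\ge1$ and $K+F$ is effective.*

*Proof.* We may take $Z$ minimal with $H^1(\Gamma\otimes I_Z)\neq 0$. A nonzero functional on this group defines a nonsplit extension
$$0\to K\to\mathcal V\to\Gamma\otimes I_Z\to0 .$$
The minimality of $Z$ makes $\mathcal V$ locally free (see [L2, §3]).

We have $c_1(\mathcal V)^2-4c_2(\mathcal V)=(\Gamma-K)^2-4\deg Z>0$. By Bogomolov's theorem there is a line bundle $A\hookrightarrow\mathcal V$ with $(2A-\Gamma-K)\cdot H\ge0$. Since $(A-K)\cdot H>0$, the induced map $A\to\Gamma\otimes I_Z$ is nonzero. Hence $A=\Gamma-F'$, where $F'$ is an effective divisor containing $Z$ and $2F'\cdot H\le(\Gamma-K)\cdot H$. Moreover $F'\ne0$, as the extension does not split.

For a curve $F$, let $\mathcal J_F$ be the image of $\Gamma\otimes I_Z$ in $\Gamma|_F$. The extension splits when pulled back to $A$, so our functional vanishes on the image of $H^1(\Gamma-F')$. Thus $H^1(\mathcal J_{F'})\ne0$. By duality there is a nonzero map $\mathcal J_{F'}\to\omega_{F'}$.

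By automatic adjunction [CFHR, Lemma 2.4], this map factors through a generically surjective map $\mathcal J_F\to\omega_F$ for some curve $F\le F'$. The sheaf $\mathcal J_F$ is generically invertible and has no subsheaves of finite length, so this last map is injective with finite cokernel. The inequality $\chi(\mathcal J_F)\le\chi(\omega_F)$ reads $v(F)\le\deg(Z\cap F)$.

Under the additional hypotheses, the given curve of $|\Gamma|$ has larger $H$-degree than $F$, so it is not a component of $F$. Its equation gives injections $\mathcal O_F\to\mathcal J_F\to\omega_F$ with finite cokernels. Hence $\chi(\mathcal O_F)\le0$ and $H^0(\omega_F)\ne0$. Since $H^1(K)=0$, the class $K+F$ is effective. $\square$

The converse comes from the construction of Green and Lazarsfeld in the appendix to [G].

**Lemma 1.7.** *Let $L$ be very ample with $H^1(L)=0$. Let $F$ be a curve such that $K+F$ and $L-F$ are effective. Then $L$ fails property $N_p$ whenever $p+1\ge L\cdot F-p_a(F)$.*

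*Proof.* Let $f_0,\dots,f_\alpha$ be a basis of $H^0(L-F)$, and let $f$ be an equation of $F$. Then
$$\sum_j(-1)^j\,(ff_0\wedge\cdots\wedge\widehat{ff_j}\wedge\cdots\wedge ff_\alpha)\otimes f_j$$
is a nonzero section of $\bigwedge^\alpha M_L\otimes(L-F)$. Multiplying it by a section of $K+F$, we get $H^0(\bigwedge^\alpha M_L\otimes(K+L))\ne0$.

Put $q=h^0(L)-h^0(L-F)-1$. The dual of this nonzero group is $H^2(\bigwedge^{q+1}M_L)$, which equals $H^1(\bigwedge^qM_L\otimes L)$ by $(*)$. In particular $q\ge1$.

As $L-F$ is effective, $H^2(L-F)=0$, and so $H^1(L|_F)=0$. Therefore $q\le h^0(L|_F)-1=L\cdot F-p_a(F)$. Now apply Observation 1.1. $\square$

**Theorem 1.8.** *In the situation (1.4), assume that $(K+\Gamma)\cdot G>0$ and $(\Gamma-K)^2>4\nu$. Assume also that $v(F)\ge\nu$ for every curve $F$ such that*
$$p_a(F)\ge1,\qquad K+F\text{ is effective},\qquad 2F\cdot G\le(\Gamma-K)\cdot G .$$
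*Then $L$ satisfies property $N_p$ for $p+3\le e+\nu$.*

*Suppose in addition that there is a curve $F_0$ with $p_a(F_0)=1$ and $L\cdot F_0=e+\nu$, such that $K+F_0$ and $L-F_0$ are effective. Then $L$ satisfies property $N_p$ if and only if $L\cdot F_0\ge p+3$.*

*Proof.* Let $Z$ be an effective divisor on $\Gamma$. The sequence
$$0\to\mathcal O_X\to\mathcal O_X(\Gamma)\otimes I_Z\to\mathcal N(-Z)\to0$$
gives $H^1(\mathcal N(-Z))=H^1(\mathcal O_X(\Gamma)\otimes I_Z)$. By Lemma 1.6 with $H=G$, this group vanishes when $\deg Z<\nu$. So $\sigma(\mathcal N)\ge\nu$, and Theorem 1.5 applies. The last assertion follows from Lemma 1.7. $\square$

## 2. Blow-ups of the plane

In this section $X$ is the blow-up of $\mathbf P^2$ at $s$ distinct points $x_1,\dots,x_s$. We denote the exceptional curves by $E_i$ and the pull-back of a line by $\ell$.

We say that the points are *general* if, for every $t\ge1$, no curve of degree $t$ contains more than $t(t+3)/2$ of them. This is a nonempty Zariski open condition. For $s\ge10$ it implies that $X$ is not anticanonical.

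**Theorem 2.1.** *Let $X$ be the blow-up of $\mathbf P^2$ at $s\ge9$ general points. Let $L=d\ell-\sum m_iE_i$, where $m_1\ge\cdots\ge m_s\ge1$,*
$$d\ge100\qquad\text{and}\qquad \sum m_i^2\le d^2/9 .$$
*Then $L$ is very ample, and it satisfies property $N_p$ if and only if*
$$3d-m_1-\cdots-m_9\ge p+3 .$$

*Proof.* Put $\mu=(\sum m_i^2)^{1/2}\le d/3$, and set
$$g=\lfloor d/6\rfloor,\qquad k=d-g\ge 5d/6,$$
$$G=g\ell,\qquad \Gamma=k\ell-\sum m_iE_i,\qquad \nu=3k-(m_1+\cdots+m_9).$$
Then $e=3g$. Also $1\le\nu\le3k$, because $m_1+\cdots+m_9\le3\mu\le d$. Since $\sum(m_i+1)^2\le4\mu^2\le16k^2/25$, we have
$$(\Gamma-K)^2\ge 9k^2/25+6k>12k\ge4\nu.\tag{2.1.1}$$

The curves that occur in Lemma 1.6 and Theorem 1.8 have class $F\sim t\ell-\sum a_iE_i$ with $0\le t\le(k+3)/2$. For them
$$v(F)=t(k+3-t)-w=3k+(t-3)(k-t)-w,\qquad w=\sum a_i(m_i+1-a_i).\tag{2.1.2}$$
Each term of $w$ is at most $(m_i+1)^2/4\le m_i^2$. So
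$$w\le d^2/9,\qquad\text{and also}\qquad w\le\sum_{a_i>0}a_im_i.\tag{2.1.3}$$
If $t\ge1$, the image of $F$ in $\mathbf P^2$ has multiplicity at least $a_i$ at $x_i$. We will use twice the inequality
$$a^2\le1+\tfrac32a(a-1)\quad\text{for integers }a\ge1 .\tag{2.1.4}$$

*Step 1: $\Gamma$ is very ample and $H^1(G-\Gamma)=0$.*

Let an integral plane curve of degree $t$ have multiplicities $b_i$ at the points. Then $\sum b_i(b_i-1)\le(t-1)(t-2)$, and at most $t(t+3)/2$ of the $b_i$ are nonzero. By (2.1.4),
$$\sum b_i^2\le2t^2-3t+3\le2t^2 .$$
By the triangle inequality, $(\sum b_i^2)^{1/2}\le\sqrt2\,t$ for every plane curve of degree $t$. Consequently
$$\sum b_im_i\le\sqrt2\,t\mu\le td/2.\tag{2.1.5}$$

Since $k-g\ge2d/3$, Nakai's criterion now shows that $\Gamma-G$ is ample. Kodaira vanishing gives $H^1(G-\Gamma)=0$.

Next we check that $v(F)\ge3$ for all curves $F$ with $t\le(k+3)/2$.

- If $t=0$, then $v(F)=\sum|a_i|(m_i+1+|a_i|)\ge3$.
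- If $1\le t\le d/4$, then (2.1.3) and (2.1.5) give $v(F)\ge t(k+3-t-d/2)\ge3$.
- If $t\ge d/4$, then $v(F)\ge\frac d4\cdot\frac{7d}{12}-\frac{d^2}9\ge3$.

By Lemma 1.6 and (2.1.1), $H^1(\Gamma\otimes I_Z)=0$ whenever $\deg Z\le2$. Hence $\Gamma$ is very ample, and so is $L$. We also write $\Gamma$ for a smooth member of its linear system.

*Step 2: the conditions of (1.4).*

Condition (a) holds because $k>g$, and because $(g+1)(g+2)/2\ge6g-1$ for $g\ge9$.

By Step 1, $h^0(G_\Gamma)=(g+1)(g+2)/2$. Also $(G-K)\cdot\Gamma=(g+3)k-\sum m_i$. As $\nu\le3k$, condition (b) follows from
$$g\Bigl(k-\frac g2-\frac92\Bigr)\ge\frac{(d-5)(d-6)}8\ge\frac{d^2}9\ge\sum m_i .$$
Finally $(K+\Gamma)\cdot G=g(k-3)>0$.

*Step 3: $v(F)\ge\nu$ if $p_a(F)\ge1$, $K+F$ is effective and $t\le (k+3)/2$.*

Here $t\ge3$ and $\sum a_i(a_i-1)\le t(t-3)$. At most $n=t(t+3)/2$ of the $a_i$ are positive. By (2.1.2) we have to prove that
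$$w-(m_1+\cdots+m_9)\le(t-3)(k-t).\tag{2.1.6}$$

Put $m_i=0$ for $i>s$. List the positive $a_i$ in decreasing order, and complete the list with $1$'s to a sequence $b_1\ge\cdots\ge b_n\ge1$. Then $\sum b_i(b_i-1)\le t(t-3)$. By (2.1.3) and the rearrangement inequality, the left side of (2.1.6) is at most
$$R=\sum_{i=1}^9(b_i-1)m_i+\sum_{i=10}^nb_im_i .$$
We bound $R$ according to the value of $t$.

- If $t=3$, all $b_i$ equal $1$ and $n=9$. So $R=0$, which proves (2.1.6).
- If $t=4$, then $b_1,b_2\le2$ and the other $b_i$ equal $1$. Since the $m_i$ decrease,
$$R\le m_1+m_2+\tfrac5{12}(m_3+\cdots+m_{14})\le\sqrt{49/12}\,\mu .$$
- If $t=5$, then all $b_i\le3$, and $b_i=1$ for $i\ge6$. So $\sum(b_i-1)^2\le\frac23\cdot10<7$, and Cauchy–Schwarz gives $R\le\sqrt{18}\,\mu$.
- If $t\ge6$, then (2.1.4) gives
$$\sum_{i=1}^9(b_i-1)^2+\sum_{i=10}^nb_i^2\le\tfrac32t(t-3)+n-9=(t-3)(2t+3).$$
So $R\le\sqrt{(t-3)(2t+3)}\,\mu$.

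Using $\mu\le d/3$, we conclude that
$$R\le\tfrac34(t-3)d\ \ \text{ for }t\ge4,\qquad R\le\tfrac58(t-3)d\ \ \text{ for }t\ge9 .$$

For $4\le t\le8$ we have $k-t\ge3d/4$. For $9\le t\le5d/24$ we have $k-t\ge5d/8$. In both ranges (2.1.6) follows.

Lastly, let $5d/24\le t\le(k+3)/2$. The function $(t-3)(k-t)$ is increasing on this interval. Since $d\ge100$,
$$(t-3)(k-t)\ge\Bigl(\frac{5d}{24}-3\Bigr)\frac{5d}8\ge\frac{d^2}9\ge w .$$
This completes the proof of (2.1.6).

*Step 4: conclusion.*

There is a curve $F_0\in|3\ell-E_1-\cdots-E_9|$, and it has $p_a(F_0)=1$. The classes
$$K+F_0=\sum_{i\ge10}E_i,\qquad L-F_0=\Gamma+(g-3)\ell+E_1+\cdots+E_9$$
are effective. Moreover $L\cdot F_0=3d-m_1-\cdots-m_9=e+\nu$. The result follows from Theorem 1.8. $\square$

When all the multiplicities are $1$, the points may be in quite special position.

**Theorem 2.2.** *Let $d\ge100$, and let $X$ be the blow-up of $\mathbf P^2$ at $s\le d^2/9$ distinct points. Let $c_t$ be the largest number of these points lying on a curve of degree $t$. Assume that*
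$$c_3\le d/2\qquad\text{and}\qquad c_t\le c_3+(t-3)d/3\ \ \text{ for }t\ge4 .$$
*Then $L=d\ell-\sum E_i$ satisfies property $N_p$ if and only if $3d-c_3\ge p+3$.*

*Proof.* Define $g,k,G,\Gamma$ as before, and put $\nu=3k-c_3$. The inequality (2.1.1) still holds.

For a curve $F$ with $1\le t\le(k+3)/2$ we have $w=\sum a_i(2-a_i)\le c_t$ and $k-t\ge d/3$. So (2.1.2) gives $v(F)\ge\nu$ for $t\ge3$, and $v(F)\ge k+2-d/2$ for $t=1,2$. As before, $v(F)\ge3$ for $t=0$. Thus $\Gamma$ is very ample by Lemma 1.6, and $v(F)\ge\nu$ whenever $K+F$ is effective.

The group $H^1(G-\Gamma)$ is dual to $H^1((k-g-3)\ell)=0$, so Step 2 above applies unchanged. Finally take $F_0\in|3\ell-\sum_{i\in J}E_i|$, where $J$ indexes $c_3$ points lying on a cubic, and apply Theorem 1.8. $\square$

The next example shows that some bound on $\sum m_i^2/d^2$ is needed in Theorem 2.1.

**Example 2.3.** Take $14$ general points and $L=m(5\ell-E_1-\cdots-E_{14})$. Then $\sum m_i^2=\frac{14}{25}d^2$, and the formula of Theorem 2.1 would predict property $N_{6m-3}$.

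Suppose $L$ is very ample, since otherwise the prediction already fails. As $-K\cdot L=m>0$, we have $H^1(L)=0$ by [GP, Lemma 1.2]. Let $F\in|4\ell-E_1-\cdots-E_{14}|$. Then $p_a(F)=3$ and $L\cdot F=6m$, and both $K+F$ and $L-F$ are effective. By Lemma 1.7, $L$ fails property $N_{6m-4}$. So the constant $1/9$ cannot be replaced by $14/25$.

## 3. Blow-ups of anticanonical surfaces

We finish by replacing the plane with an arbitrary anticanonical surface. Here we do not make the lower bound on $d$ explicit, but it does not depend on the number of points.

**Theorem 3.1.** *Let $Y$ be a smooth rational surface with $-K_Y$ effective, and let $H$ be ample on $Y$. Put $\delta=-K_Y\cdot H$ and $c=\dim|-K_Y|$. There is an integer $d_0=d_0(Y,H)$ with the following property.*

*Let $d\ge d_0$ and $c\le s\le d^2H^2/9$. Let $\pi:X\to Y$ be the blow-up of $s$ general points. Then $L=d\pi^*H-\sum E_i$ satisfies property $N_p$ if and only if*
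$$d\delta-c\ge p+3 .$$

In particular, if the anticanonical curve of $Y$ does not move, these projections leave the last step of linearity unchanged.

*Proof.* Put
$$g=\lfloor d/6\rfloor,\quad k=d-g,\quad G=g\pi^*H,\quad \Gamma=k\pi^*H-\sum E_i,\quad \nu=k\delta-c .$$
Only finitely many effective classes $D$ on $Y$ have $2H\cdot D\le kH^2+\delta$. We choose the points so that, for each of these classes, no member of $|D|$ contains more than $\dim|D|$ of them. All constants below depend only on $(Y,H)$.

Let $D$ be a curve on $Y$ and put $t=H\cdot D$. By the Hodge index theorem, $D^2\le t^2/H^2$. There is also a constant $C_1$ such that
$$K_Y\cdot D\le C_1t,\qquad \dim|D|\le \frac{t^2}{2H^2}+C_1t .$$
For the first inequality, take $C_1H-K_Y$ nef. For the second, fix a smooth curve $B\in|jH|$ for some $j$. Restricting successively to $B$ gives
$$h^0(D)\le\sum_{0\le i\le t/(jH^2)}(jt-ij^2H^2+1).$$

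Now let $F\sim\pi^*D-\sum a_iE_i$ be a curve on $X$ with $2F\cdot G\le(\Gamma-K)\cdot G$, that is, with $2t\le kH^2+\delta$. If $D=0$, then $v(F)\ge3$. Otherwise $\sum a_i(2-a_i)\le\dim|D|$, and therefore
$$v(F)\ge kt-K_Y\cdot D-D^2-\dim|D|\ge t\,(k/4-C_2)\tag{3.1.1}$$
for a constant $C_2$. Moreover
$$(\Gamma-K)^2\ge\bigl(\tfrac{25}{36}-\tfrac49\bigr)d^2H^2-O(d).$$
For large $d$ this exceeds $4\nu$, and Lemma 1.6 shows that $\Gamma$ and $L$ are very ample. Choose a smooth member of $|\Gamma|$.

Suppose in addition that $K+F$ is effective. Then $K_Y+D$ is effective, so $t\ge\delta$. There are three possibilities.

- If $t=\delta$, then $D\sim-K_Y$, and the first inequality in (3.1.1) gives $v(F)\ge k\delta-c=\nu$.
- If $\delta<t\le5\delta$, it gives $v(F)\ge k(\delta+1)-O(1)\ge\nu$ for large $d$.
- If $t>5\delta$, the second inequality gives $v(F)\ge5\delta(k/4-C_2)\ge\nu$ for large $d$.

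For large $d$, the bundle $gH$ is base-point-free, condition (a) holds, and $(K+\Gamma)\cdot G>0$. The group $H^1(G-\Gamma)$ is dual to $H^1(Y,K_Y+(k-g)H)=0$, so $h^0(G_\Gamma)=h^0(G)$. The left side of (b) minus its right side is then at least
$$\bigl(\tfrac5{36}-\tfrac19-\tfrac1{72}\bigr)d^2H^2-O(d)=\tfrac1{72}d^2H^2-O(d),$$
so (b) holds for large $d$.

Finally take $F_0\in|-\pi^*K_Y-E_1-\cdots-E_c|$. It has $p_a(F_0)=1$ and $L\cdot F_0=d\delta-c=e+\nu$. The classes
$$K+F_0=\sum_{i>c}E_i,\qquad L-F_0=\Gamma+\pi^*(gH+K_Y)+E_1+\cdots+E_c$$
are effective for large $d$. Theorem 1.8 completes the proof. $\square$

**Remark 3.2.** The quadratic order of the number of points in Theorems 2.1 and 3.1 is the best possible, because $L$ has no sections when $s\ge h^0(dH)$. We do not know the optimal constant.

The curves $F$ of Theorem 1.8 satisfy $G\cdot F\ge e$, with equality only when $\pi_*F$ is anticanonical. This is why the criterion is exact for those curves and may lose for others. A characterization of property $N_p$ that covers obstructions such as the quartic of Example 2.3 is not achieved here.
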